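\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\SW}{\operatorname{SW}}

\begin{document}

\title{The largest symplectic filling of the link of a rational surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a rational surface singularity whose minimal resolution has $n$ exceptional curves. We prove that every minimal symplectic filling of every contact structure on its link has Euler characteristic at most $1+n$, with equality only if the filling is diffeomorphic to the resolution. We also show that every fillable contact structure on the link is induced by a Stein structure on the resolution, so the bound is always attained. This extends results of Fossati and Etnyre--Roy on lens spaces.

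Without rationality the bound fails. Its replacement is the sharp inequality $2\chi+3\sigma\geq 2-n$, which we prove for minimal fillings of Legendrian surgeries on any negative definite tree of $n$ unknots.
\end{abstract}

\section{Introduction}

Complete lists of symplectic fillings are known for few contact 3-manifolds, so one usually looks for constraints on the topology of a filling. Fossati \cite{Fos} proved that a minimal filling $W$ of any tight structure on the lens space $L(p,q)$ satisfies $\chi(W)\leq 1+l$, where $l$ is the length of the continued fraction of $p/q$. He also found the intersection form and the fundamental group when equality holds. Etnyre--Roy \cite{ER} and Christian--Li \cite{CL} later completed Lisca's classification \cite{Lis} of these fillings, and \cite[Theorem 1.4]{ER} shows that only the linear plumbing attains the bound.

Less is known for other plumbings. Starkston \cite[Theorem 3.1]{Sta} proved the analogous statement for the canonical contact structure on the boundary of a star-shaped plumbing with $k$ arms and central weight at most $-k-1$. Plamenevskaya and Starkston \cite{PS1,PS2} described the fillings of canonical structures on links of sandwiched singularities by arrangements of disks. For a general rational singularity, a theorem of Stipsicz \cite{Sti} bounds the Euler characteristic of the Stein fillings of each contact structure, with no explicit constant (see \cite{BNP}). Here we find the optimal bound for all rational singularities and all contact structures.

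Let $\Gamma$ be a negative definite tree with $n$ vertices and weights $-a_v\leq -2$. It determines a framed link of unknots $L_\Gamma=\bigcup U_v$, whose trace is the plumbing $P_\Gamma$. We set $Y_\Gamma=\partial P_\Gamma$. The minimal resolution of a rational singularity has this form \cite{Art}, and we then call $\Gamma$ \emph{rational}. Linear graphs are rational and give the lens spaces.

Contact structures are positive and cooriented, and diffeomorphisms preserve orientation. A \emph{filling} is a connected weak symplectic filling. It is \emph{minimal} if it contains no exceptional sphere, that is, no embedded symplectic sphere of square $-1$.

\begin{thm}\label{main}
Let $\Gamma$ be rational, let $\xi$ be any contact structure on $Y_\Gamma$, and let $W$ be a minimal filling of $(Y_\Gamma,\xi)$. Then
\[\chi(W)\leq 1+n.\]
Equality holds if and only if $W$ is diffeomorphic to $P_\Gamma$.
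\end{thm}

The bound is sharp for each fillable $\xi$. To state this, call a \emph{plumbing structure} the result of Legendrian surgery on a realization of $L_\Gamma$ in $(S^3,\xi_{st})$ with $\tb(U_v)=1-a_v$. Such a structure is Stein filled by $P_\Gamma$. Recall that $\Gamma$ is \emph{almost rational} if it is rational, or becomes so when the weight of one vertex is lowered enough.

\begin{thm}\label{class}
If $\Gamma$ is almost rational, then every fillable contact structure on $Y_\Gamma$ is contactomorphic to a plumbing structure. There are at most $\prod_v(a_v-1)$ of these up to contactomorphism.
\end{thm}

For lens spaces this follows from the classification of Giroux and Honda \cite{Gir,Hon}. For star-shaped graphs it is due to Cavallo and Matkovi\v c \cite{CM}, who also allow central weight $-1$ and classify up to isotopy. Theorem \ref{class} allows any number of branching vertices.

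Rationality cannot be dropped from Theorem \ref{main}. The resolution of $x^2+y^3+z^{11}=0$ is a plumbing as above with $n=9$, while the Milnor fibre has $\chi=21$. The following statement holds for all trees.

\begin{thm}\label{general}
Let $\Gamma$ be any negative definite tree with $n$ vertices and weights at most $-2$, and let $W$ be a minimal filling of a plumbing structure on $Y_\Gamma$. Then
\[2\chi(W)+3\sigma(W)\geq 2-n.\]
Equality holds if and only if $W$ is diffeomorphic to $P_\Gamma$.
\end{thm}

This is the sharp form of Stipsicz's bound for these contact manifolds. As a consequence of Theorem \ref{main} we also get a uniqueness criterion.

\begin{cor}\label{unique}
Let $\Gamma$ be rational, with intersection matrix $Q$, and let $\xi$ be a plumbing structure with vector of rotation numbers $\rho$. If $\rho^TQ^{-1}\rho>-1$, then every minimal filling of $(Y_\Gamma,\xi)$ is diffeomorphic to $P_\Gamma$.
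\end{cor}

Section \ref{sec:class} proves Theorem \ref{class}. It adapts to trees the technique of vertical annuli used on Seifert manifolds by Honda, Ghiggini and Massot \cite{Hon2,Ghi2,Mas}. Section \ref{sec:bound} proves the two inequalities. As in \cite{Sti,OO}, we cap the filling and apply the work of Taubes. The sharp constant comes from a cap for which the closed manifold has a second symplectic form, of the opposite sign on $W$. This uses a contact structure isotopic to its conjugate, a symmetry exploited for other purposes in \cite{Ghi}. Section \ref{sec:equal} treats the case of equality, and Section \ref{sec:app} contains the applications.

\section{Fillable structures on plumbed 3-manifolds}\label{sec:class}

In this section we prove Theorem \ref{class}. We use convex surface theory as in \cite{Hon}.

The manifold $Y=Y_\Gamma$ is a union of circle bundles $M_v$ over spheres with $d_v$ holes, where $d_v$ is the degree of $v$. The fibre $\mu_v$ is a meridian of $U_v$. We measure its twisting against the fibre framing, which is its $0$-framing in the diagram. If $v\sim w$ are adjacent, then $\mu_v,\mu_w$ form a basis for the first homology of the torus $M_v\cap M_w$.

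The \emph{class} of a convex torus in a tight manifold is half the homology class of its coherently oriented dividing set. It is defined up to sign. By Giroux flexibility, an essential simple curve $\gamma$ on a torus of class $c$ has a Legendrian realization with twisting $-|\gamma\cdot c|$.

\begin{lem}\label{slopes}
Suppose a tight $T^2\times I$ has convex boundary tori of different slopes. Then, for one of the two closed arcs of $\R P^1$ joining these slopes, every rational slope in the arc is realized by a boundary parallel convex torus with two dividing curves.
\end{lem}

\begin{proof}
If one boundary torus has more than two dividing curves, take an annulus between ruling curves whose slope is very close to the slope of the other torus. The Imbalance Principle gives a bypass which removes two dividing curves and keeps the slope. So we may assume that both tori have two dividing curves. The claim is then \cite[Proposition 4.16]{Hon}.
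\end{proof}

\begin{prop}\label{twist}
For every tight contact structure $\xi$ on $Y_\Gamma$, the link $\bigcup_v\mu_v$ is isotopic to a Legendrian link all of whose components have twisting $-1$.
\end{prop}

\begin{proof}
Choose a root of $\Gamma$. Moving away from it, we define for each vertex $v$ a submanifold $N_v$, an integer $t_v\geq1$, a Legendrian fibre $\ell_v$, and convex tori $T_{vw}\subset M_v$ for $w\sim v$.

For the root put $N_v=Y$. If $v$ has parent $u$, let $N_v$ be the side of $T_{uv}$ containing $M_v$. Let $t_v$ be the least positive integer such that, after an isotopy of $\xi$ supported in the interior of $N_v$, some fibre $\ell_v$ in the interior of $M_v$ is Legendrian with twisting $-t_v$. Perform this isotopy, and take a standard neighbourhood of $\ell_v$ whose boundary is ruled by fibres.

Attach to this neighbourhood $d_v$ disjoint convex vertical annuli in $M_v$. Each is bounded by two ruling curves and cuts off one hole of the base. After thickening and rounding edges, the union is bounded by $d_v+1$ convex tori. These are a torus $T_{vw}$ parallel to $M_v\cap M_w$ for each $w\sim v$, and the boundary of a fibred solid torus $R_v$. Each contains a Legendrian fibre with twisting $-t_v$.

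The later isotopies do not disturb the objects already chosen, nor the minimality of $t_v$. It remains to show that every $t_v$ equals $1$.

Fix $v$ with $t=t_v\geq2$. Since Legendrian knots can be stabilized, we have:
\begin{equation}\label{max}
\text{no Legendrian knot isotopic to $\mu_v$ in $N_v$ has twisting greater than $-t$.}
\end{equation}
In particular the vertical annuli carry no bypasses, so their dividing arcs run from one boundary component to the other. The classes of $T_{vw}$ and $\partial R_v$ therefore have the form
\[t\mu_w-p_w\mu_v\qquad\text{and}\qquad t\nu-p_0\mu_v.\]
Here $\nu$ is the meridian of $R_v$, oriented so that $\nu+\sum_{w\sim v}\mu_w=a_v\mu_v$ in $H_1(M_v\setminus R_v)$.

The sum of these classes in $H_1(M_v\setminus R_v)$ is $(1-d_v)\mu_v$. Indeed, the dividing curves of the standard neighbourhood are longitudes and contribute $\mu_v$, and by the Edge-Rounding Lemma each annulus contributes $-\mu_v$. Hence
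\begin{equation}\label{sum}
p_0+\sum_{w\sim v}p_w=a_vt+d_v-1.
\end{equation}

We claim that $p_w\leq t_w$. The tori $T_{vw}$ and $T_{wv}$ cobound a thickened torus in $N_v$. Write the class of $T_{wv}$ as $x\mu_w-y\mu_v$, and call $y/x$ its slope. We have $|y|\leq t_w$, because $T_{wv}$ contains a Legendrian $\mu_w$ with twisting $-t_w$. We have $|x|\geq t$ by \eqref{max}. So $y/x\leq t_w/t$.

Suppose that $p_w\geq t_w+1$. One of the arcs between $y/x$ and $p_w/t$ contains $1/0$. The other contains $[t_w/t,(t_w+1)/t]$. This interval contains a fraction with denominator $t-1$, because
\[\frac jt\leq \frac j{t-1}\leq\frac{j+1}t\qquad\text{for }0\leq j\leq t-1.\]
In both cases Lemma \ref{slopes} produces a fibre which contradicts \eqref{max}. This proves the claim.

The same argument applies between $\partial R_v$ and the boundary of a standard neighbourhood of a Legendrian core of $R_v$. There $|y|=1$, and we get $p_0\leq1$.

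Put $z_u=t_u-1\geq0$ for every vertex $u$. By \eqref{sum}, whenever $z_v>0$ we have
\[\sum_{w\sim v}z_w\geq a_vt_v-2\geq a_vz_v.\]
If $Q$ is the intersection matrix, it follows that
\[z^TQz=\sum_vz_v\Big(\sum_{w\sim v}z_w-a_vz_v\Big)\geq0.\]
Since $Q$ is negative definite, $z=0$.
\end{proof}

The next lemma does not involve the weights.

\begin{lem}\label{links}
For any tree $\Gamma$, the link $L_\Gamma$ has a unique Legendrian realization $\Lambda_\Gamma$ in $(S^3,\xi_{st})$ whose components all have $\tb=-1$. Every Legendrian realization of $L_\Gamma$ is a stabilization of $\Lambda_\Gamma$.
\end{lem}

\begin{proof}
For one vertex this is the classification of Legendrian unknots \cite{EF}. In general, let $v$ be a leaf with neighbour $w$, and let $\Lambda'$ be the given link without $U_v$. Take a thin standard neighbourhood of $U_w$ ruled by meridians. A ruling curve $c$ has $\tb=-1$. Join $U_v$ to $c$ by a convex annulus disjoint from $\Lambda'$.

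If $\tb(U_v)<-1$, the Imbalance Principle destabilizes $U_v$ in the complement of $\Lambda'$. If $\tb(U_v)=-1$, the two dividing arcs cross the annulus, since otherwise its core could be realized as an unknot with $\tb=0$. By Giroux flexibility the annulus can then be foliated by Legendrian circles, so $U_v$ is Legendrian isotopic to $c$.

Thus $U_w$ has a unique meridian with $\tb=-1$ in the complement of $\Lambda'$, and $U_v$ is a stabilization of it. By induction $\Lambda'$ is a stabilization of $\Lambda_{\Gamma-v}$, and we may place the meridian away from the zigzags.
\end{proof}

We need three facts about the contact invariant $c^+(\xi)\in HF^+(-Y;\Z/2)$.
\begin{itemize}
\item[1)] It vanishes if $\xi$ is overtwisted \cite{OS1}. It is nonzero if $\xi$ is a fillable structure on a rational homology sphere \cite[Theorem 4.2]{OS2}, \cite[Theorem 2.13]{Ghi}.
\item[2)] Let $\xi$ be obtained from $\xi'$ by Legendrian surgery on a link. The map of the reversed cobordism sends $c^+(\xi)$ to $c^+(\xi')$ in the canonical spin$^c$ structure, and to zero in all the others \cite[Lemma 2.11]{Ghi}.
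\item[3)] If $\Gamma$ is almost rational, the maps $HF^+(-Y_\Gamma)\to HF^+(-S^3)$ given by the spin$^c$ structures on $P_\Gamma\setminus B^4$ have no common kernel. If $\Gamma$ is rational, then $Y_\Gamma$ is an L-space \cite[Theorems 6.3 and 8.3]{Nem}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{class}]
Let $\xi$ be fillable, hence tight. Perform contact $(+1)$-surgery on the link of Proposition \ref{twist}. Smoothly this is $0$-surgery on all the meridians, so the result is a contact structure $\xi'$ on $S^3$. By the cancellation lemma \cite{DG}, $\xi$ is obtained from $\xi'$ by Legendrian surgery on the dual framed link, which is $L_\Gamma$.

By 1) and 3), some spin$^c$ structure on $P_\Gamma\setminus B^4$ sends $c^+(\xi)$ to a nonzero class. By 2), $c^+(\xi')\neq0$. So $\xi'$ is tight, and it is standard by Eliashberg's uniqueness theorem. Hence $\xi$ is a plumbing structure. The count follows from Lemma \ref{links}, since $U_v$ is stabilized $a_v-2$ times.
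\end{proof}

\section{Upper bound for the Euler characteristic}\label{sec:bound}

In this section we prove the inequalities of Theorems \ref{main} and \ref{general}. On closed 4-manifolds we identify classes with their Poincar\'e duals.

\begin{thm}[Taubes \cite{Tau1,Tau2}]\label{taubes}
Let $(X,\omega)$ be a closed symplectic 4-manifold with $b_2^+>1$ and canonical spin$^c$ structure $\s$. Then $\SW(\s)=\pm1$. If $\SW(\s+A)\neq0$, then:
\begin{itemize}
\item[i)] for every compatible $J$, the class $A$ is represented by a $J$-holomorphic curve, possibly empty, reducible or with multiplicities;
\item[ii)] $A$ is represented by a disjoint union of embedded connected symplectic surfaces $C$, each with $C^2=g(C)-1$.
\end{itemize}
\end{thm}

\begin{rem}\label{collar}
A filling of a rational homology sphere becomes strong after attaching a collar foliated by weakly convex hypersurfaces \cite[Section 4]{Eli2}. Such a collar does not affect minimality. Indeed, an exceptional class is represented by an embedded $J$-sphere for a generic tame $J$ making these hypersurfaces pseudoconvex \cite{McD}. By the maximum principle, this sphere misses the collar. We may therefore work with strong fillings and add pieces of the symplectization freely.
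\end{rem}

Write $\bar\xi$ for $\xi$ with the opposite coorientation.

\begin{lem}\label{conj}
For any tree $\Gamma$, the contact structure $\xi_0$ obtained by Legendrian surgery on $\Lambda_\Gamma$ is isotopic to $\bar\xi_0$.
\end{lem}

\begin{proof}
We construct by induction a path of contact structures $\eta_s$ on $S^3$, from $\xi_{st}$ to $\bar\xi_{st}$, for all of which $\Lambda_\Gamma$ is Legendrian. For one vertex, let $\alpha_i,\alpha_j,\alpha_k$ be the left invariant coframe on the unit quaternions. Take $\eta_s=\ker(\cos(\pi s)\,\alpha_j+\sin(\pi s)\,\alpha_k)$ and the great circle $\{e^{it}\}$.

To add a leaf at $U_w$, fix a point $p\in U_w$. Choose a family of Darboux charts at $p$ in which $\eta_s=\ker(dz-y\,dx)$ as cooriented structures and $U_w$ is the oriented $y$-axis. The germs of such charts form a connected space. So we may assume that the charts at $s=0$ and $s=1$ differ by the involution $(x,y,z)\mapsto(-x,y,-z)$. This involution preserves the Legendrian unknot
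\[t\mapsto(\varepsilon\cos t,\,-3\varepsilon\sin t\cos t,\,\varepsilon^2\sin^3t),\]
which is a meridian of the $y$-axis with $\tb=-1$. We obtain a loop of meridians $c_s$, with $c_s$ Legendrian for $\eta_s$.

The model unknot is equivariantly isotopic to a round circle in the $xz$-plane. So our loop is homotopic to a loop of boundaries of small disks transverse to $U_w$ at $p$, and it is contractible in the space of knots in the link complement. Hence $c_s=h_s(c_0)$ for a loop of diffeomorphisms $h_s$ which is based at the identity and fixes the old components. Then $h_s^*\eta_s$ is the required path.

Now perform Legendrian surgery in this family and apply Gray's theorem. The contact framing rotates along the path, but rotations of a surgery torus extend over the solid torus. So the identification of the surgered manifolds is unchanged up to isotopy.
\end{proof}

\subsection*{A closed Lefschetz fibration}

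Fix a plumbing structure $\xi$ on $Y=Y_\Gamma$, and write $P=P_\Gamma$. By Lemma \ref{links}, the surgery link $\Lambda$ is obtained from $\Lambda_\Gamma$ by
\[r=\sum_v(a_v-2)\]
stabilizations.

Let $\Gamma^*$ be the tree obtained by attaching a new leaf to every vertex of $\Gamma$. Let $P_0$ be the Stein trace of the unstabilized link $\Lambda_{\Gamma^*}$, with boundary $(Y_0,\xi_0)$. All rotation numbers vanish, so $c_1(P_0)=0$. If $\mathsf M$ is the adjacency matrix of $\Gamma$, the intersection form of $P_0$ has determinant $\det(3I-2\mathsf M)$, which is odd. So $Y_0$ is a rational homology sphere; this is the only purpose of the new leaves. The $r$ stabilizations turn $\Lambda_{\Gamma^*}$ into a link $\Lambda^*\supset\Lambda$, with Stein trace $P^*\supset P$.

Following \cite{AO,Pla}, place $\Lambda_{\Gamma^*}$ on a page $\Sigma_0$ of the open book of a positive torus knot $B_0$, of genus $g\geq r+2$. By Stokes' theorem, each component of $\Sigma_0\setminus\Lambda_{\Gamma^*}$ reaches $B_0$. So each stabilization, of either sign, can be realized as in \cite[Lemma 3.3]{Etn}: take the boundary connected sum of the page with a positive Hopf band, and slide the knot over the band.

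We get a page $\Sigma\supset\Lambda^*$ with new boundary components $B_1,\dots,B_r$, parallel to the cores $\delta_1,\dots,\delta_r$ of the Hopf bands. It has two properties:
\begin{itemize}
\item $B_i$ is a meridian of the component which receives the $i$-th stabilization, and its page framing is $-1$;
\item capping $B_1,\dots,B_r$ with disks turns $(\Sigma,\Lambda^*)$ back into $(\Sigma_0,\Lambda_{\Gamma^*})$.
\end{itemize}

There is a Lefschetz fibration $\pi:P^*\to D^*$ over a disk, with fibre $\Sigma$. Its vanishing cycles are those of the torus knot, the $\delta_i$, and the components of $\Lambda^*$. We arrange that $P=\pi^{-1}(D)$ for a smaller concentric disk $D$.

Give $P^*$ the usual Liouville form of an exact Lefschetz fibration \cite{Sei,LVW}. The fibres are symplectic, the Liouville field points out of all the faces of $P$ and $P^*$, and the induced structure on the rounded boundary of $P$ is $\xi$. Near each $B_i\times D^*$ the form is
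\begin{equation}\label{model}
x\,d\theta+y\,d\varphi.
\end{equation}
Here $(x,\theta)\in(1-\varepsilon,1]\times\R/\Z$ is a collar of $B_i$, and $(y,\varphi)$ are action-angle coordinates on $D^*$.

Collapse the $\theta$-circles at $x=1$. This symplectic cut attaches Eliashberg's handles \cite{Eli2} along the binding, with the page framing. The result is a symplectic Lefschetz fibration over $D^*$, with closed fibre $F$ and disjoint symplectic sections $H_0,\dots,H_r$ orthogonal to the fibres. By \eqref{model}, its symplectic class is dual to $\sum H_i$.

We extend this fibration and its sections over the sphere. A generic pencil of bidegree $(2,g+1)$ on $\C P^1\times\C P^1$ has genus $g$, irreducible fibres and $4g+4\geq r+1$ base points. It gives a nonempty relation among right-handed nonseparating Dehn twists in the pure mapping class group of $F$ with $r+1$ marked points. These twists are all conjugate and generate that group \cite[Chapter 4]{FM}. Hence every element is a product of right-handed nonseparating twists.

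We obtain a closed Lefschetz fibration $\pi:S\to S^2$ with disjoint sections $H_0,\dots,H_r$, whose new fibres are irreducible. Each further copy of the relation raises $\chi+\sigma$ by $4g$, so we may assume $b_2^+(S)>1$.

The class $\sum H_i$ extends the symplectic class and is positive on $F$. The Thurston--Gompf construction \cite[Theorem 10.2.18]{GS} therefore extends the given form to a closed form on $S$ which is positive on the fibres. Add the pullback of a nonnegative 2-form on $S^2$ which vanishes on $D^*$ and is large outside a small neighbourhood of it. This gives a symplectic form on $S$, unchanged over $D^*$, for which the fibres and the $H_i$ are symplectic.

The singular fibre with vanishing cycle $\delta_i$ lies over $D$. It contains an exceptional sphere $e_i$ which meets $H_i$ once and misses the other sections. Put $e=e_1+\dots+e_r$.

\subsection*{Two symplectic forms}

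Let $Z\subset S$ be the complement of a slightly shrunken copy of $P$ with rounded corners. It is a concave cap for $(Y,\xi)$. It contains the sections and the fibres over $\partial D$, and $b_2^+(Z)=b_2^+(S)>1$.

Given a strong filling $W$ of $(Y,\xi)$, form the closed symplectic manifold $(X,\omega)=W\cup Z$. Let $K$ be its canonical class and $\s$ its canonical spin$^c$ structure.

\begin{prop}\label{basic}
There is a class $A\in H^2(X;\Z)$ with $\SW(\s+A)\neq0$ such that $A|_Z=e|_Z$ rationally and
\[A^2=2\chi(W)+3\sigma(W)-(2-n)-r.\]
\end{prop}

\begin{proof}
Let $Z_0\subset Z$ be the union of $\pi^{-1}(S^2\setminus\operatorname{int}D^*)$ with a thin neighbourhood of $H_0$, with corners rounded. Let $V\subset X$ be the closure of its complement. The boundary of $V$ is $Y_0$, and $\pi$ induces on it the open book with page $\Sigma_0$ which supports $\xi_0$.

First, $(V,\omega)$ is a weak filling of $(Y_0,\xi_0)$. On the mapping torus, the characteristic direction of $\omega$ is positively transverse to the pages. Near the binding it is a nonzero, nonnegative combination of $\partial_\theta$ and $\partial_\varphi$, by \eqref{model}. So a Thurston--Winkelnkemper contact form with a large coefficient of $d\varphi$ is positive on this direction. This is the weak filling condition.

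It follows that $(V,-\omega)$ is a weak filling of $\bar\xi_0$, which is isotopic to $\xi_0$ by Lemma \ref{conj}. Since $Y_0$ is a rational homology sphere, we can make this filling strong.

Next, apply the construction of $S$ to the Lefschetz fibration of $P_0$, with fibre $\Sigma_0$. Use the same extension over $S^2\setminus D^*$, keeping only the section $H_0$. This gives $Z_0$ a symplectic form with concave boundary $(Y_0,\xi_0)$. Its canonical class is $K|_{Z_0}$, because both classes are determined by the Lefschetz fibration.

Gluing the two pieces, we get a second symplectic form on the smooth manifold $X$. Its canonical class $K'$ satisfies
\[K'|_V=-K|_V,\qquad K'|_{Z_0}=K|_{Z_0}.\]
Write its canonical spin$^c$ structure as $\s+A$. Then $\SW(\s+A)\neq0$ and $2A=K-K'$. From now on we use rational coefficients, so that
\[A|_V=K|_V,\qquad A|_{Z_0}=0.\]
Since $Y_0$ is a rational homology sphere, these conditions show that $A|_Z$ does not depend on $W$.

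Take for a moment $W=P$, so that $X=S$. Then $V$ is $P_0$ blown up $r$ times, with exceptional spheres $e_i$. Since $c_1(P_0)=0$, we have $K|_V=e|_V$, and so $A=e$. This proves that $A|_Z=e|_Z$ for every $W$, and also that $e|_P=K_P$.

For general $W$ we have $A|_W=K_W$. Squares of rational classes split along $Y$, so
\[A^2-e^2=K_W^2-K_P^2=K_X^2-K_S^2=(2\chi+3\sigma)(W)-(2\chi+3\sigma)(P).\]
Finally, $e^2=-r$ and $(2\chi+3\sigma)(P)=2-n$.
\end{proof}

\subsection*{Counting exceptional spheres}

The hypersurface $\pi^{-1}(\partial D)$ separates $X$. Let $X^+$ be the side containing $W$. By construction, $X^+\setminus\bigcup H_i$ is the union of $W$ with a piece of the symplectization of $(Y,\xi)$.

\begin{prop}\label{spheres}
If $W$ is minimal, there are disjoint exceptional spheres $E_1,\dots,E_m$ in the interior of $X^+$ such that:
\begin{itemize}
\item[i)] $A^2\geq-m$;
\item[ii)] each $E_j$ meets some section, and all its intersections with the sections are positive;
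\item[iii)] $\sum_jE_j\cdot H_0=0$, and $\sum_jE_j\cdot H_i\leq1$ for $1\leq i\leq r$.
\end{itemize}
In particular $m\leq r$.
\end{prop}

\begin{proof}
By Proposition \ref{basic},
\[A\cdot F=0,\qquad A\cdot H_0=0,\qquad A\cdot H_i=1\quad(1\leq i\leq r),\]
and $A$ vanishes rationally on $X\setminus X^+$.

Represent $A$ as in Theorem \ref{taubes}(ii), and let $E_1,\dots,E_m$ be the classes of the spherical components. They are pairwise orthogonal exceptional classes with $A\cdot E_j=-1$. The other components have nonnegative square, which gives i). The reflections in the $E_j$ are realized by diffeomorphisms, and their product takes $\s+A$ to $\s+A'$, where $A'=A-\sum E_j$. So $\SW(\s+A')\neq0$.

Choose a compatible $J$ for which the sections and all the fibres over $\partial D$ are holomorphic, and which is generic elsewhere. The class $A'$ is represented by a $J$-curve by Theorem \ref{taubes}(i). Each $E_j$ is represented by a stable $J$-curve of genus zero \cite{McD}.

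Every irreducible $J$-curve meets $F$ nonnegatively, and $(A'+\sum E_j)\cdot F=0$. So every component of these curves has intersection number zero with $F$. None of them is a section, and hence all of them meet the sections nonnegatively. This proves iii).

The components of $E_j$ are rational and $g>0$, so they are disjoint from the fibres over $\partial D$. They pass through the region where $J$ is generic, so each underlying simple sphere has $c_1\geq1$. Since $c_1(E_j)=1$, there is a single simple component, and it is embedded by the adjunction formula. These spheres are pairwise disjoint by positivity of intersections.

Each sphere lies on one side of $\pi^{-1}(\partial D)$. This side is $X^+$, because $A\cdot E_j\neq0$. If $E_j$ missed all the sections, then $W$ would not be minimal, by Remark \ref{collar}. This proves ii).
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{general}]
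By Propositions \ref{basic} and \ref{spheres},
\begin{equation}\label{final}
2\chi(W)+3\sigma(W)-(2-n)=A^2+r\geq r-m\geq0.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{general}]
By Theorem \ref{class}, $\xi$ is a plumbing structure. Since $Y_\Gamma$ is an L-space, $W$ is negative definite, and no connected symplectic manifold with weakly convex disconnected boundary has $Y_\Gamma$ as a boundary component \cite[Theorem 1.4]{OS2}.

If $b_1(W)>0$, a surjection $\pi_1(W)\to\Z\to\Z/2$ would give a connected double cover with boundary two copies of $Y_\Gamma$. Hence $b_1(W)=0$, and $b_3(W)=0$ by duality. Therefore
\[\chi(W)=1+b_2(W),\qquad 2\chi(W)+3\sigma(W)=2-b_2(W).\]
Both assertions now follow from the corresponding assertions of Theorem \ref{general}.
\end{proof}

\section{Fillings which attain the bound}\label{sec:equal}

In this section we finish the proof of Theorem \ref{general}. When equality holds, the exceptional spheres give disks in $W$ bounded by meridians. Removing them leaves a filling of a connected sum of links of simple singularities.

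\begin{lem}\label{disk}
Let $\Delta$ be a properly embedded symplectic disk in a filling $W$. Suppose that, near $\partial\Delta$, we have $W=\{x\leq c\}$ with $c>0$ and Liouville form \eqref{model}, and $\Delta=\{y=0\}$. Then the complement of a thin neighbourhood of $\Delta$ is a filling of some contact structure on its boundary.
\end{lem}

\begin{proof}
By the symplectic neighbourhood theorem, $y$ extends along $\Delta$ as the moment map for the rotation of the normal disks. For some integer $k$, the angle $\varphi'=\varphi-k\theta$ extends as well. Remove $\{y<\varepsilon\}$ and round the corner in the $(x,y)$-plane.

The oriented characteristic direction of the new boundary is $\partial_\theta$ on $\{x=c\}$. It is $-\partial_\varphi$ on the solid torus $\{y=\varepsilon\}\cong\Delta\times S^1$, and a positive combination of these two along the corner. We need a positive contact form which is positive on this direction.

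Extend $\theta$ to polar coordinates $(\varrho,\theta)$ on $\Delta$. We use a form $f\,d\theta+h\,d\varphi$, where $(f,h)$ depends on one parameter. This parameter runs from the old boundary, across the corner, to the core $\varrho=0$. The form is a positive contact form if $(f,h)$ turns clockwise.

Start with the old form $(f,h)=(c,y)$. Before reaching the corner, turn until $h$ is slightly negative, keeping $f>0$. Along the corner keep $f>0>h$, with $|h|/f$ small. On the solid torus keep $h<0$, and end with $(f,h)=(k+\varrho^2,-1)$. Near the core this is the smooth form $\varrho^2d\theta-d\varphi'$. All the required inequalities hold.
\end{proof}

For a disconnected graph $\Gamma'$, the plumbing $P_{\Gamma'}$ is the boundary connected sum of the plumbings of its components. For the empty graph it is $B^4$.

\begin{lem}\label{ade}
Let $\Gamma'$ be a disjoint union of graphs of type $A$, $D$ or $E$, and let $W'$ be a minimal filling of a contact structure on $Y_{\Gamma'}$. Then the identity of $Y_{\Gamma'}$ extends to a diffeomorphism $W'\to P_{\Gamma'}$.
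\end{lem}

\begin{proof}
If $\Gamma'$ is empty, then $W'$ is a ball \cite{Eli1,McD}, and Cerf's theorem applies.

Suppose that $\Gamma'$ is connected, so that $Y_{\Gamma'}=S^3/G$ with $G\subset SU(2)$ acting on the left. By Theorem \ref{class} there is only one fillable structure up to contactomorphism, so it is the canonical one. Ohta and Ono \cite{OO} proved that its minimal fillings are diffeomorphic to the resolution $P_{\Gamma'}$.

It remains to extend every diffeomorphism of $S^3/G$ over $P_{\Gamma'}$. Such a diffeomorphism is isotopic to an isometry \cite{McC}, which is induced by $q\mapsto aqb$ with $a$ normalizing $G$. We can deform $b$ to $1$. The resulting map is induced by an automorphism of $\C^2/G$, and so it extends to the minimal resolution.

In general, make the connected sum spheres convex. The contact structure is tight, so it is a contact connected sum along them. By Eliashberg's theorem (\cite{Eli1}, see also \cite{GNW}), the spheres bound balls in $W'$, and cutting along these gives a possibly disconnected symplectic filling of the disjoint union of the summands. The summands are L-spaces, so each component has connected boundary \cite[Theorem 1.4]{OS2}. The components are minimal. Apply the connected case to each of them and glue back along the balls.
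\end{proof}

\begin{proof}[End of the proof of Theorem \ref{general}]
Equality clearly holds for $P_\Gamma$. Conversely, suppose that it holds for $W$. Then $m=r$ by \eqref{final}. By Proposition \ref{spheres}, we can number the spheres so that $E_i$ meets $H_i$ once, transversely, and misses the other sections.

Use a Hamiltonian isotopy, supported near $H_i$ and preserving it, to move the intersection point to $y=0$. By \cite[Lemma 2.3]{Gom1} we can make the intersection orthogonal. After a further small perturbation, $E_i$ agrees with $\{y=0\}$ near that point.

Remove from $X^+$ the neighbourhoods $\{x>c\}$ of all the sections, with $c$ close to $1$, and round the corners. What remains is $W$ with a collar added, and we still call it $W$. It contains disjoint symplectic disks $\Delta_i=E_i\cap W$ with boundary $B_i$, as in Lemma \ref{disk}.

The rest of $E_i$ is the core of a handle attached along the meridian $B_i$ with framing $-1$. Since $E_i^2=-1$, the disk $\Delta_i$ induces the $0$-framing on $B_i$.

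For each vertex $v$ with $a_v\geq3$, choose one disk bounded by a meridian of $U_v$. Let $W'$ be the complement of thin neighbourhoods of the chosen disks. By Lemma \ref{disk} it is a filling, and it is minimal because it lies in $W$.

Surgery with framing $0$ on a meridian cancels $U_v$. So $\partial W'=Y_{\Gamma'}$, where $\Gamma'$ is the subgraph spanned by the vertices of weight $-2$. This subgraph is negative definite, so its components have type $A$, $D$ or $E$.

The manifold $W$ is obtained from $W'$ by attaching 2-handles whose cocores are the chosen disks. Their attaching link is the dual framed link of these surgeries, which consists of the $U_v$ with $a_v\geq3$, framed by $-a_v$. The same handles turn $P_{\Gamma'}$ into $P_\Gamma$. Hence the diffeomorphism of Lemma \ref{ade} extends to a diffeomorphism $W\to P_\Gamma$.
\end{proof}

\section{Applications to uniqueness, cobordisms and coverings}\label{sec:app}

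\begin{proof}[Proof of Corollary \ref{unique}]
Let $W$ be a minimal filling. Gompf's invariant $c_1^2-2\chi-3\sigma$ \cite{Gom2} takes the same value on $W$ and $P_\Gamma$. Therefore
\[c_1(W)^2+b_2(W)=\rho^TQ^{-1}\rho+n.\]
Since $W$ is negative definite, $b_2(W)>n-1$. So equality holds in Theorem \ref{main}.
\end{proof}

For example, if $\Gamma$ is rational and all its weights are even, then the plumbing structure with vanishing rotation numbers has a unique minimal filling up to diffeomorphism.

For lens spaces, the monotonicity of $n$ under Stein cobordisms appears in \cite{ER}, and the covering estimate below appears in \cite{Fos}. Both extend to rational graphs.

\begin{cor}
Let $\Gamma$ and $\Gamma'$ be rational, with $n$ and $n'$ vertices.
\begin{itemize}
\item[i)] If $C$ is an exact symplectic cobordism from a fillable structure on $Y_\Gamma$ to a contact structure on $Y_{\Gamma'}$, then $b_2(C)\leq n'-n$. In particular $n\leq n'$.
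\item[ii)] If a Stein filling $W$ of $Y_\Gamma$ has a connected covering of degree $d$ with boundary $Y_{\Gamma'}$, then $\chi(W)\leq(1+n')/d$.
\end{itemize}
\end{cor}

\begin{proof}
In i), Theorem \ref{class} lets us form the exact filling $P_\Gamma\cup C$, which has $b_2=n+b_2(C)$. In ii), the covering is a Stein filling with Euler characteristic $d\chi(W)$. Exact fillings are minimal, so Theorem \ref{main} applies in both cases.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. 5 (2001).
\bibitem{Art} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).
\bibitem{BNP} R. \.I. Baykur, A. N\'emethi and O. Plamenevskaya, \emph{Stein fillings vs. Milnor fibers}, arXiv:2403.12216.
\bibitem{CM} A. Cavallo and I. Matkovi\v c, \emph{Fillable structures on negative-definite Seifert fibred spaces}, arXiv:2604.28174.
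\bibitem{CL} A. Christian and Y. Li, \emph{Some applications of Menke's JSJ theorem for symplectic fillings}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{DG} F. Ding and H. Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. 1 (2001).
\bibitem{Eli1} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. 151 (1990).
\bibitem{Eli2} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004).
\bibitem{EF} Y. Eliashberg and M. Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009).
\bibitem{Etn} J. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004).
\bibitem{ER} J. Etnyre and A. Roy, \emph{Symplectic fillings and cobordisms of lens spaces}, arXiv:2006.16687.
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
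\bibitem{Fos} E. Fossati, \emph{Topological constraints for Stein fillings of tight structures on lens spaces}, arXiv:1906.09162.
\bibitem{Ghi} P. Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and fillability of contact structures}, Math. Z. 253 (2006).
\bibitem{Ghi2} P. Ghiggini, \emph{On tight contact structures with negative maximal twisting number on small Seifert manifolds}, Algebr. Geom. Topol. 8 (2008).
\bibitem{GNW} P. Ghiggini, K. Niederkr\"uger and C. Wendl, \emph{Subcritical contact surgeries and the topology of symplectic fillings}, arXiv:1408.1051.
\bibitem{Gir} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).
\bibitem{Gom1} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem{Gom2} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).
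\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem{Hon} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).
\bibitem{Hon2} K. Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. 55 (2000).
\bibitem{Lis} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I}, arXiv:1810.12017.
\bibitem{Mas} P. Massot, \emph{Geodesible contact structures on 3-manifolds}, Geom. Topol. 12 (2008).
\bibitem{McC} D. McCullough, \emph{Isometries of elliptic 3-manifolds}, J. London Math. Soc. 65 (2002).
\bibitem{McD} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).
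\bibitem{Nem} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).
\bibitem{OO} H. Ohta and K. Ono, \emph{Simple singularities and symplectic fillings}, J. Differential Geom. 69 (2005).
\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005).
\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).
\bibitem{Pla} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. 11 (2004).
\bibitem{PS1} O. Plamenevskaya and L. Starkston, \emph{Unexpected Stein fillings, rational surface singularities and plane curve arrangements}, Geom. Topol. 27 (2023).
\bibitem{PS2} O. Plamenevskaya and L. Starkston, \emph{Sandwiched singularities and nearly Lefschetz fibrations}, arXiv:2507.21293.
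\bibitem{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Eur. Math. Soc., 2008.
\bibitem{Sta} L. Starkston, \emph{Comparing star surgery to rational blow-down}, arXiv:1407.3293.
\bibitem{Sti} A. Stipsicz, \emph{On the geography of Stein fillings of certain 3-manifolds}, Michigan Math. J. 51 (2003).
\bibitem{Tau1} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).
\bibitem{Tau2} C. H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
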